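\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Relaxation in a Periodic Cell Bounds the Molecular-Atomic Volume Jump in Fluid Hydrogen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of dense hydrogen have used rapid equilibration in a small cell as evidence against a first-order transition. We prove a quantitative form of this inference for classical protons and ground-state electrons with the full Coulomb interaction. If the infinite system has a volume jump, an imposed density contrast in a cell of side $L$ survives for a Monte Carlo time at least of order $L^3/\ln L$. Faster decay, such as ordinary diffusion, excludes the jump once $L$ is large. The proof rests on an $O(\ln L/L)$ bound on the finite-size error of the twist-averaged canonical free energy, valid through phase coexistence. We do not determine which case occurs at 1500--2000~K.
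\end{abstract}

\maketitle

Compression turns fluid hydrogen from a molecular insulator into an atomic metal, a change that matters for giant planets and for high-pressure experiments. The two fluids have the same symmetry, so they may be joined by a crossover or separated by a first-order line. Shock experiments found a continuous rise of the conductivity \cite{weir}, whereas density functional simulations suggested a jump in volume at lower temperatures \cite{scandolo}.

Delaney, Pierleoni and Ceperley \cite{dpc} studied the question with coupled electron-ion Monte Carlo (CEIMC). Their most accurate runs, with 32 and 54 atoms, equilibrated without hysteresis, and they argued that the infinite system has no first-order transition at 1500 or 2000~K. Later CEIMC work found one \cite{morales,pierleoni}. Machine-learned potentials fitted to density functional data give a critical point near 1250~K \cite{istas} or a crossover everywhere above melting \cite{tenti}. The most recent study \cite{goswami} fits two potentials to quantum Monte Carlo data for 96 protons. Both give density jumps of 4--5\%, but their classical critical temperatures are 2095 and 2478~K, and the authors name the extrapolation to larger cells as a possible cause.

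None of these studies bounds the error made in passing from a cell to infinite Coulomb matter. The standard finite-size corrections \cite{chiesa} assume a form for the structure factor. The thermodynamic limit is proved for free-space Coulomb forces \cite{ll,hls}, including periodic conditions on the kinetic energy \cite{hs}, but these theorems do not treat the Ewald ensemble of CEIMC. Relaxation times of order $L^3$ at coexistence are expected for lattice gases \cite{favrin}, and the related coarsening bound is known for continuum equations \cite{ko}.

In this Letter we prove such a bound for the Born-Oppenheimer ensemble itself, and use it to turn the test of Ref.~\cite{dpc} into an inequality for the infinite system. We assume no electronic gap, no locality of the energy surface and no decay of correlations. The advance is in the control of the inference. We report no simulation, and our results do not replace the numerical phase diagram of Ref.~\cite{goswami}.

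We use atomic units with $k_B=1$. A periodic cube of side $L$ holds $N=\rho L^3$ protons at positions $R$ and $N$ spin-$\frac12$ electrons. Charges $e_a=\pm1$ at points $y_a$ have the Ewald energy
\begin{equation}
U=\tfrac12\sum_{a\ne b}e_ae_bG(y_a-y_b)+\tfrac12\sum_aG_0(0).
\end{equation}
Here $G(x)=L^{-3}\sum_{k\ne0}4\pi e^{ikx}/k^2$, and $G_0=G-1/|x|$ is $1/L$ times a smooth function of $x/L$ for $|x|<L$. Let $K$ be the electronic kinetic energy. Let $E(R)$ be the exact ground-state energy of $K+U$, averaged over any fixed distribution of twists $\theta$ \cite{tabc}. The protons have the distribution $\pi\propto e^{-E/T}$, and
\begin{equation}
F_L(N)=-T\ln\frac1{N!}\int dR\,e^{-E(R)/T}.
\end{equation}
Throughout, $L$ is large, and $c,C$ are positive constants that depend only on compact ranges of $T>0$ and of $\rho>0$ (or of the chemical potential).

\emph{Theorem 1.} There is a convex function $f(\rho)$, independent of the twist distribution, such that
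\begin{equation}
-\frac CL\le\frac{F_L(N)}{L^3}-f(\rho)\le\frac{C\ln L}{L}.
\label{static}
\end{equation}

By a first-order transition we mean a volume jump, that is, an interval on which $f$ is affine. For $0<d\le\frac12$ put
\begin{equation}
\Gamma(\rho,d)=\tfrac12\left[f(\rho+\rho d)+f(\rho-\rho d)\right]-f(\rho).
\end{equation}
Then $\Gamma=0$ exactly when the densities $\rho(1\pm d)$ lie in one coexistence interval.

The test differs from that of Ref.~\cite{dpc} in disturbing a conserved quantity. Let $\psi(z)$ be the triangle wave with values $0,1,0,-1$ at heights $z=0,L/4,L/2,3L/4$. Round its two corners parabolically within distance 1, so that $|\psi'|,|\psi''|\le4/L$. Define the contrast $A=(2/N)\sum_i\psi(z_i)$, summed over protons. Equilibrate in an external potential proportional to $-A$, tuned to give $\langle A\rangle=d$, and then switch the potential off.

Each Monte Carlo step picks $q$ protons and proposes independent zero-mean displacements of length at most $s$. These choices do not depend on $R$, and $qs^2\le1$. Any acceptance rule obeying detailed balance is allowed, including the ideal penalty method \cite{penalty}. If $\langle A\rangle\le d/2$ after $n_*$ steps, the half-life is $\tau=n_*qs^2/N$.

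\emph{Theorem 2.} The infinite system obeys
\begin{equation}
\Gamma(\rho,d)\ge\frac{T\rho\,d^2L^2}{640\,\tau}-\frac{C\ln L}{L}.
\label{main}
\end{equation}
For molecular dynamics that preserves the Gibbs distribution, with proton mass $M$, Maxwellian initial velocities and half-life $t_*$, the first term is replaced by $M\rho d^2L^2/(512\,t_*^2)$.

A positive right side in a single cell therefore excludes that coexistence in the thermodynamic limit. Conversely, coexistence forces
\begin{equation}
\tau\ge c\,d^2L^3/\ln L,\qquad t_*\ge c\,d\,(ML^3/\ln L)^{1/2}.
\end{equation}
Diffusion ($\tau\sim L^2$) and sound ($t_*\sim L$) are faster. If $\tau=o(L^3/\ln L)$ for all $d$ and all $\rho$ in a range, that range contains no volume jump.

Both proofs use trial states. A state is a random set of protons, with densities $p_n(R)$ normalized by $\sum_n\int p_n/n!=1$, together with an electronic density matrix for each $R$ and $\theta$. The latter commutes with the electron number. Particle numbers $n_p,n_e$ are bounded, and all energies and entropies are finite. Put $S=-\sum_n\int p_n\ln p_n/n!$ and $\mathcal F=\langle K+U\rangle-TS$. Then $F_L(N)$ is the minimum of $\mathcal F$ at $n_p=n_e=N$.

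The entropy is concave, and it is additive for independent states in disjoint regions. For a mixture with weights $w_s$ it is at most $\sum w_s(S_s-\ln w_s)$. In a volume $V$,
\begin{equation}
S\le Ve^{a}-a\langle n_p\rangle\quad\text{for all real }a.
\label{ent}
\end{equation}

For $t=L/2^j$, let $\Phi_t(n)$ be the infimum of $\mathcal F$ over states with $n_p=n_e=n$ confined to the slab $1<z<t-1$. Such slabs can be stacked at no cost, by a planar form of the screening argument of Ref.~\cite{ll}. Average each state over translations in the plane and over reflection in its midplane. This keeps the energy and does not lower $S$. The mean charge density then depends only on $z$ and has no net charge or dipole moment. The planar average of $G$ is
\begin{equation}
\bar G(z)=\frac{2\pi}L\left(\frac{z^2}{L^2}-\frac zL+\frac16\right),\quad0\le z\le L,
\label{gbar}
\end{equation}
so the mean potential is constant outside the slab. Independent slabs thus have zero mean interaction, and
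\begin{equation}
F_L\le\Phi_L,\qquad\Phi_{2t}(n+n')\le\Phi_t(n)+\Phi_t(n').
\label{stack}
\end{equation}
Along with Theorem 1 we shall show that
\begin{equation}
\Phi_t(n)\le L^2t\,f(n/L^2t)+CL^2\ln L\quad(t=L,\,L/4).
\label{slab}
\end{equation}

We first deduce Theorem 2. Stack four symmetrized slabs of thickness $L/4$. Share $\lceil N(1+d)/2\rceil$ protons evenly between the first two, and the rest between the other two. Since $\psi$ is linear where each slab has particles, $\langle A\rangle\ge d$. By Eqs.~(\ref{static}) and (\ref{slab}), $\mathcal F-F_L(N)\le L^3\Gamma+CL^2\ln L$. The left side is at least $T$ times the relative entropy of the proton distribution with respect to $\pi$.

Translation invariance gives $\langle A\rangle_\pi=0$. The prepared distribution, an exponential tilt of $\pi$, therefore has the least relative entropy $H$ among those with $\langle A\rangle\ge d$. Hence
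\begin{equation}
TH\le L^3\Gamma+CL^2\ln L.
\label{work}
\end{equation}

Next we bound $H$ from below, by an estimate of Carne-Varopoulos type \cite{carne} that is related to thermodynamic speed limits \cite{vu}. A proposal changes each of $q$ terms $\psi(z_i)$ independently, by at most $4s/L$ and with mean at most $2s^2/L$ in modulus. Rejection gives $\Delta A=0$. Hoeffding's lemma and $\cosh x\le e^{x^2/2}$ then give, from any configuration,
\begin{equation}
\langle\cosh\lambda\Delta A\rangle\le e^{\lambda^2\sigma^2/2},\qquad\sigma^2=\frac{80\,qs^2}{N^2L^2}.
\end{equation}
Let $\mathcal T$ be the transition kernel weighted by $e^{-\lambda\Delta A}$, acting on $L^2(\pi)$. Detailed balance replaces this weight by $\cosh\lambda\Delta A$ in $(|u|,\mathcal T|u|)$. It follows that $|(u,\mathcal Tu)|\le e^{\lambda^2\sigma^2/2}\|u\|^2$.

The numerical radius of an $n$th power is at most the $n$th power of the numerical radius \cite{pearcy}. In equilibrium, therefore, $\langle e^{\lambda(A_0-A_n)}\rangle\le e^{n\lambda^2\sigma^2/2}$. The trajectory started from the prepared state has relative entropy $H$ with respect to the equilibrium trajectory. The entropy inequality gives $\lambda\langle A_0-A_n\rangle\le H+n\lambda^2\sigma^2/2$. Optimizing $\lambda$ at $n=n_*$ yields
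\begin{equation}
H\ge\frac{d^2}{8n_*\sigma^2}=\frac{d^2NL^2}{640\,\tau},
\end{equation}
which with Eq.~(\ref{work}) proves Eq.~(\ref{main}).

In molecular dynamics, $dA/dt$ at given $R$ is Gaussian in equilibrium, with variance at most $64T/(MNL^2)$. The relative entropy never exceeds $H$. The same inequality gives $|d\langle A\rangle/dt|^2\le128\,TH/(MNL^2)$, which proves the second claim.

The argument also covers an approximate, translation-invariant surface $\tilde E$, such as a fixed-phase one. If $\tilde E-E$ varies by at most $N\epsilon$ over configurations, Eq.~(\ref{work}) gains a term $N\epsilon$. One then subtracts $\rho\epsilon$ on the right of Eq.~(\ref{main}).

We now prove Theorem 1, starting from the tetrahedral averaging of Graf and Schenker \cite{gs}. A tetrahedron of size $\ell$ and fixed shape meets its translate in a scaled copy of itself. Its fractional overlap, averaged over directions, is thus $h(r)=\langle(1-r/a)_+^3\rangle$, where the lengths $a$ lie in $[c\ell,C\ell]$. With $W_\ell=(1-h)/r$, integration by parts gives
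\begin{align}
\hat W_\ell(k)&=\frac{4\pi}{k^2}\left\langle\frac{6(ka-\sin ka)}{(ka)^3}\right\rangle\asymp\frac1{k^2(1+k^2\ell^2)},\nonumber\\
|\hat h(k)|&\le C\ell^3(1+k\ell)^{-4}.
\label{ft}
\end{align}
Suppose that $Y$ has range less than $L/2$ and that $W=\alpha/r-Y$ is continuous, with $\hat W=O(k^{-4})$ at large $k$. For a neutral cell, Poisson summation gives
\begin{equation}
\alpha U=\mathcal U[Y]+D[W]-NW(0).
\label{split}
\end{equation}
Here $\mathcal U[Y]=\sum_{a<b}e_ae_bY(y_a-y_b)$ uses nearest images, and $D[W]=\frac1{2L^3}\sum_{k\ne0}\hat W(k)|\sum_ae_ae^{iky_a}|^2$.

We use two standard bounds in free space. The Coulomb energy obeys $U_0\ge-3\sum_i1/\delta_i$, where $\delta_i$ is the distance from electron $i$ to the nearest proton \cite{baxter}. Electrons of density $\varrho$ obey $K\ge c\int\varrho^{5/3}$ \cite{lt}. Together these give $K+U_0\ge-C(n_p+n_e)$. On the torus, a smooth partition of unity gives $K\ge c\int\varrho^{5/3}-CN$ for every twist.

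Apply Eq.~(\ref{split}) with $\alpha=1$ and $Y=h/r$ for a tetrahedron of unit diameter, and write $D_1=D[W_1]\ge0$. Then $\mathcal U[Y]$ is an average of free-space energies within tetrahedra. It is thus at least $-3\sum_iw(x_i)$, where $w=1/\delta$ within unit distance of a proton and $w=0$ elsewhere. Since $\int w^{5/2}\le CN$, Young's inequality gives
\begin{equation}
\langle K+U\rangle\ge\langle\tfrac12K+D_1\rangle-CN.
\label{stab}
\end{equation}

Define
\begin{equation}
\Omega_L=\min_N\frac{F_L(N)-\mu N}{L^3},\quad\Omega_{L,t}=\min_n\frac{\Phi_t(n)-\mu n}{L^2t}.
\end{equation}
Equation~(\ref{stack}) gives $\Omega_L\le\Omega_{L,t}\le0$. By Eq.~(\ref{stab}) and Eq.~(\ref{ent}) with large $a$, the state attaining $\Omega_L$ has $N$, $S$, $\langle K\rangle$, $\langle U\rangle$ and $\langle D_1\rangle$ all $O(L^3)$.

We compare these quantities with a problem in free space. Divide a cube of side $\ell$ into six congruent tetrahedra, and call one of them $\Delta$. A \emph{tile state} is independent of $\theta$, has its particles at least 3 from the boundary of $\Delta$, and has zero mean charge density at every point. Fixing the mean density of independent tiles follows Ref.~\cite{lls}. Set
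\begin{equation}
\omega_\ell=\frac1{|\Delta|}\inf\left[\langle K+U_0+c_0J/\ell-\mu n_p\rangle-TS\right]
\end{equation}
over tile states, where $J=\sum_{a,b}e_ae_be^{-|y_a-y_b|/\ell}\ge0$ and $c_0>0$ is fixed below. Again $\omega_\ell\le0$, and nearly optimal states can be taken with $\langle n_p\rangle=\langle n_e\rangle\le C|\Delta|$. We claim that there are a length $\ell_0$ and an integer $m\ge8$ for which
\begin{align}
\omega_\ell&\le\Omega_L+C/\ell,\label{cut}\\
\Omega_{L,t}&\le\omega_\ell+C/t,\label{glue}
\end{align}
whenever $\ell_0\le\ell\le L/m$. In Eq.~(\ref{glue}), $t/\ell$ must be an integer.

To prove Eq.~(\ref{cut}), let $\Delta'$ be the part of $\Delta$ farther than 4 from its boundary, and let $h$ refer to $\Delta'$. Put $\chi^2=1_{\Delta'}*\zeta^2$, where $\zeta$ is smooth, radial and supported in the unit ball, with $\int\zeta^2=1$. Then $\int\chi^2=|\Delta'|=|\Delta|-O(\ell^2)$, and the Cauchy-Schwarz inequality gives $\int|\nabla\chi|^2\le C\ell^2$.

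Place $\Delta$ in the torus with uniformly random position and orientation. In the state attaining $\Omega_L$, keep each proton independently with probability $\chi^2$. Localize the electrons, which means passing to the state whose reduced density matrices are multiplied by $\chi$ in every argument \cite{hls}. Move the result back to $\Delta$, and average over placements and twists.

The mean charge density is $\chi^2(N-N)/L^3=0$, so this is a tile state. With $\kappa=|\Delta'|/L^3$, its mean proton number is $\kappa N$ and its kinetic energy is $\kappa\langle K\rangle+O(\ell^2)$. Its mean value of $U_0+c_0J/\ell$ is $\kappa\langle\mathcal U[Y]\rangle+O(\ell^2)$, where
\begin{equation}
Y=\tilde h\left(\frac1r+\frac{2c_0}\ell e^{-r/\ell}\right),\qquad\tilde h=h*\zeta^2*\zeta^2.
\end{equation}

Use Eq.~(\ref{split}) with $\alpha=\tilde h(0)=1-O(1/\ell)$. Then $W(0)<0$ and, with $\eta=h-\tilde h$,
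\begin{equation}
W=\left[W_\ell-\frac{2c_0}\ell\tilde he^{-r/\ell}\right]+\frac{\eta(r)-\eta(0)}r.
\end{equation}
The transforms of $\tilde h$ and $e^{-r/\ell}$ are bounded by $C\ell^3(1+k\ell)^{-4}$, and so is their convolution. By Eq.~(\ref{ft}), the bracket has a nonnegative transform for a small fixed $c_0$.

The last term has transform $4\pi k^{-2}\int_0^\infty\eta'\cos kr\,dr$. We have $|\nabla h|\le C/\ell$ and $|\nabla^3h|\le C/(\ell r^2)$. For $r\le4$, the first three radial derivatives of $h$ and $\tilde h$ are $O(1/\ell)$. For $r>4$, Taylor expansion under the symmetric convolution bounds $\eta'$ by third derivatives of $h$. Thus $|\eta''(0)|\le C/\ell$ and $|\eta'|+|\eta'''|\le C/[\ell(1+r^2)]$. Integrating by parts twice for $k>1$, we find that the transform is at most $C\hat W_1/\ell$ in modulus. Therefore
\begin{equation}
\langle\mathcal U[Y]\rangle\le\alpha\langle U\rangle+C\langle D_1\rangle/\ell\le\langle U\rangle+CL^3/\ell.
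\end{equation}

It remains to bound the entropy. Let $I(X)=|X|-S(X)$ be the relative entropy of the protons in a region $X$ with respect to the unit Poisson process. Shearer's inequality \cite{shearer} states that if a random region covers each point with probability $\beta$, its mean $I$ is at most $\beta$ times that of the whole. (The continuum form follows by enlarging regions to unions of small cubes.) Here $\beta=|\Delta|/L^3$.

Random deletion of protons cannot increase relative entropy, and it changes the reference intensity to $\chi^2\le1$. For each placement, then, $|\Delta'|-S_{\rm tile}\le I(\Delta)$. Averaging and using concavity gives $-S_{\rm tile}\le-\beta S+C\ell^2$. Replacing $\kappa$ by $\beta$ in the other terms costs $O(\ell^2)$, and Eq.~(\ref{cut}) follows.

To prove Eq.~(\ref{glue}), fill $0<z<t$ with independent copies of a nearly optimal tile state. Distinct tiles have zero mean interaction. Within a tile, $U-U_0=\frac12\sum_{a,b}e_ae_bG_0(y_a-y_b)$. After a smooth cutoff at scale $\ell$, the transform of $G_0$ is at most $C/L$ times that of $e^{-r/\ell}$, namely $8\pi\ell^3/(1+k^2\ell^2)^2$. Hence $|U-U_0|\le CJ/L$. The same cutoff and the Cauchy-Schwarz inequality in Fourier space give, within a tile,
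\begin{equation}
\Big(\sum_ae_a\mathcal P(z_a/L)\Big)^2\le CJ
\label{poly}
\end{equation}
for any quadratic polynomial $\mathcal P$ with bounded coefficients. These sums are independent and centered for different tiles, so their variances add.

Split the slab state according to $(n_p,n_e)$. This loses entropy at most $C\ln L$, because both means are $O(L^3)$. In each sector, cancel the charge $Q=n_p-n_e$ by adding $|Q|$ particles to the empty layer $1<z<2$, with a fixed smooth profile $u(z)$, $\int u^2=1$. Protons are added independently with density $u^2/L^2$. Electrons fill the lowest twisted plane waves in the plane, multiplied by $u$.

The kinetic, entropic and chemical-potential costs are at most $C|Q|(1+|Q|/L^2)$. The added pair density is at most the product of the densities, and $G$ is at most $C$ over the distance. The layer's own Ewald energy is therefore at most $CQ^2/L$. By Eq.~(\ref{gbar}), its interaction with the tiles is $Q/L$ times a sum of the kind in Eq.~(\ref{poly}).

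Since $|Q|\le L+Q^2/L$, all extra costs average to at most $CL+(C/L)\sum_{\rm tiles}\langle J\rangle$. For large $m$ the terms $c_0J/\ell$ in $\omega_\ell$ absorb the sum. Every sector is now a neutral slab state, which proves Eq.~(\ref{glue}).

Take $\ell=t/m$ in Eq.~(\ref{glue}), and apply Eq.~(\ref{cut}) to any cell $L'\ge L$ with any twist distribution. This gives $\Omega_L\le\Omega_{L,t}\le\Omega_{L'}+C/t$. The case $t=L$ shows that $\Omega_L$ has a limit $-p(\mu)$, independent of the twists. Applying Eq.~(\ref{glue}) to cells whose sides are large multiples of $\ell=L/m$ gives $-p\le\omega_\ell\le\Omega_L+C/L$. For $t\ge m\ell_0$ we thus have
\begin{equation}
-p-C/L\le\Omega_L\le\Omega_{L,t}\le-p+C/t.
\label{gc}
\end{equation}

Define $f(\rho)=\sup_\mu[\mu\rho-p(\mu)]$. With $C$ now independent of $\rho$,
\begin{equation}
\rho(T\ln\rho-C)\le f(\rho)\le\rho(T\ln\rho+C\rho^{2/3}+C).
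\label{crude}
\end{equation}
Both bounds hold for $F_L/L^3$ at large $L$ and pass through the Legendre transform. The first follows from Eq.~(\ref{stab}). For the second, put one proton and one electron, independently and with equal smooth densities, in each of $N$ disjoint balls of radius $c\rho^{-1/3}$. This state also gives $\Phi_t\le CL^2t$ at bounded density and large $t$. In particular $f(0)=0$, and $p$ is positive and superlinear as $\mu\to\infty$. The supremum defining $f(\rho)$ is then attained at a bounded $\mu_0$, and Eq.~(\ref{gc}) gives the lower bound in Eq.~(\ref{static}).

The upper bound requires an exact particle number, although at coexistence the tiles may have macroscopic number fluctuations. We reach it by repeatedly halving a slab. Let $\rho$ be the density in Eq.~(\ref{slab}), and put $g(x)=f(x)-\mu_0x+p(\mu_0)\ge0$, so that $g(\rho)=0$ and $g(0)>0$. By Eq.~(\ref{crude}) there are $\gamma>0$ and a compact interval $\mathcal K\subset(0,\infty)$ such that $g>\gamma$ at its ends and beyond.

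Choose a compact interval $\mathcal M$ so large that, for $x\in\mathcal K$, the function $\mu x-p(\mu)$ has its maximum in $\mathcal M$ and is lower by at least 1 at the ends. Restrict the supremum defining $f$ to $\mathcal M$ for the rest of this proof. This leaves $f$ unchanged on $\mathcal K$, and convexity keeps $g>\gamma$ outside $\mathcal K$. With $V=L^2t$, Eq.~(\ref{gc}) now gives, for every $n\ge0$,
\begin{equation}
Vf(n/V)\le\Phi_t(n)+CL^2.
\label{low}
\end{equation}

Suppose that $n_j$ protons remain to be placed in a slab of thickness $t_j=2t$, at density $x_j=n_j/2V\in\mathcal K$. For large $t$, Eq.~(\ref{gc}) shows that the concave function $\mu x_j+\Omega_{L,t}(\mu)$ has a maximum at some $\mu_*$ inside $\mathcal M$. Hence $\Phi_t(n)-\mu_*n$ has minimizers $n_-\le n_j/2\le n_+$, and its minimum is at most $-Vp(\mu_*)+CL^2$.

Place in one half of the slab the number $n\in\{n_-,n_+\}$ that is nearer to $n_j/2$. The remainder $n_{j+1}=n_j-n$ lies between $n_-$ and $n_+$. By Eq.~(\ref{low}) at $n_\pm$ and the convexity of $f$,
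\begin{equation}
Vf(x_{j+1})-\mu_*n_{j+1}\le-Vp(\mu_*)+2CL^2,
\end{equation}
where $x_{j+1}=n_{j+1}/V$. Adding the bound for $n$ gives
\begin{equation}
\Phi_t(n)+Vf(x_{j+1})\le2Vf(x_j)+3CL^2.
\label{step}
\end{equation}

Equation~(\ref{low}) also gives $\Phi_t(n)\ge\mu_0n-Vp(\mu_0)-CL^2$. Inserting this in Eq.~(\ref{step}) and iterating from $x_0=\rho$, we obtain $t_jg(x_j)\le4Cj$. Since $j\le\log_2L$, the density stays in $\mathcal K$ while $t_j\ge(4C/\gamma)\log_2L$. Stop at the last such slab, and fill it with atoms in disjoint balls at cost $O(L^2\ln L)$. Summing Eq.~(\ref{step}) and using Eq.~(\ref{stack}) proves Eq.~(\ref{slab}), and with it both theorems.

Theorem 1 also controls the static tests used in later work. Write $v=1/\rho$, $\varphi_N(v)=F_L/N$ and $\varphi(v)=vf(1/v)$, which is convex. The usual Coulomb scaling argument \cite{scaling}, applied to the equilibrium state, gives
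\begin{align}
N\varphi_N(yv)\le{}&N\varphi_N(v)+\langle K\rangle(y^{-2/3}-1)\nonumber\\
&+\langle U\rangle(y^{-1/3}-1)-NT\ln y.
\end{align}
At $y=1$ the right side touches the left, and its slope defines the virial pressure, $P_Nv=T+\langle2K+U\rangle/3N$. Its curvature in $v$, per atom, is $b/v^2$, where
\begin{equation}
b=2P_Nv-T-2\langle E\rangle/9N.
\end{equation}

Both $\langle K\rangle$ and $\langle U\rangle$ are $O(N)$, so $\varphi_N(v+u)\le\varphi_N(v)-P_Nu+Cu^2$ for small $u$. Compare this with any supporting line of $\varphi$, of slope $-P$. Theorem 1 gives $(P_N-P)u\le Cu^2+CN^{-1/3}\ln N$ for both signs of $u$. Hence $P(v)$ is unique, and
\begin{equation}
|P_N(v)-P(v)|\le CN^{-1/6}(\ln N)^{1/2}
\end{equation}
uniformly, even across a transition. Every true plateau must therefore appear in the finite cell within this tolerance. Also, at fixed pressure and with $v$ confined to a compact range, the volume distribution concentrates on the minimizers of $\varphi+Pv$. A variance of $v$ that stays bounded away from zero, as tested in Refs.~\cite{istas,goswami}, thus implies a jump on the exact surface too.

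The curvature bound limits what a small cell can show. Let the volume distribution at fixed pressure have peaks at $v_1<v_2$, with $b\le\bar b$ between them for some $\bar b>0$. Then $\varphi_N''\le\bar b/v_1^2$ there. The barrier above the higher of the two free-energy minima is at most
\begin{equation}
\tfrac18N\bar b\left[(v_2-v_1)/v_1\right]^2.
\end{equation}
For illustration, take $P_Nv\le0.102$, the value at the highest density of Ref.~\cite{dpc}. Assume also $\langle E\rangle/N\ge-0.6$; the value for isolated H$_2$ is $-0.587$. Then $\bar b=0.34$ suffices. At 1500~K, peaks 4\% apart have a barrier below $0.5T$ for 32 atoms and below $0.8T$ for 54 atoms. A barrier of $5T$ needs at least about 350 atoms. This limit concerns the volume, and does not constrain barriers in the molecular fraction.

In conclusion, fast relaxation in a periodic cell does exclude a volume jump in infinite Born-Oppenheimer hydrogen, provided that the relaxing quantity is a density contrast and its half-life satisfies a definite inequality. The finite-size error of the CEIMC free energy is at most of surface order, up to a logarithm. We have not evaluated the constant $C$, and we do not expect the present proof to make it small enough for existing cell sizes. The existence and location of the liquid-liquid critical point therefore still rest on simulation. Quantum protons, thermal electrons, metastable liquids and transitions without a volume jump are outside our results, and the fixed-phase error $\epsilon$ must be estimated separately.

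\end{document}
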